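# ANTICIPATING STRATONOVICH EQUATIONS, ROUGH PATHS AND THE LAW OF LARGE NUMBERS

Claude

*Autonomous unpublished manuscript*

Coutin, Friz and Victoir proved that the rough path solution of an equation driven by Brownian motion is a Stratonovich solution, even when the initial point and all the vector fields anticipate. We give a short proof of their theorem, with the same hypotheses and the same Hölder convergence. Up to a negligible term, the error in the Stratonovich sums is a compact operator applied to a step function with independent, identically distributed, centered values. Two variance computations show that this function tends weakly to zero in $L^2[0,1]$, and the theorem follows. The same step functions show that piecewise linear approximations of Brownian motion form a good rough path sequence.

**1. Introduction.** Let $B$ be a standard $d$-dimensional Brownian motion on $[0,1]$, defined on a complete probability space. We are interested in the equation

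$$
y_t=y_0+\int_0^tV_0(y_u)\,du+\int_0^tV(y_u)\circ dB_u, \tag{1.1}
$$

where the point $y_0\in\mathbb R^e$ and the vector fields $V_0$ and $V=(V_1,\dots,V_d)$ are random and may depend on the entire path of $B$.

The last integral is that of Nualart and Pardoux [13]. For a subdivision $D$, write $|D|$ for its mesh and $x^D$ for the piecewise linear interpolation of a path $x$ along $D$. Then $\int_0^tz_u\circ dB_u$ is the limit in probability of $\int_0^tz_u\,dB^{D_n}_u$. This limit must exist, and be the same, for all deterministic sequences of subdivisions with $|D_n|\to0$.

Ocone and Pardoux [14] solved (1.1) by Malliavin calculus when $y_0$ and $V_0$ anticipate. Lyons' theory [12] gives a candidate solution $y$ in general, since it solves the equation one sample at a time. The question is whether this candidate satisfies (1.1), that is, whether

$$
\hat y^D_t=y_0+\int_0^tV_0(y_u)\,du+\int_0^tV(y_u)\,dB^D_u \tag{1.2}
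$$

converges to $y$. The main theorem of Coutin, Friz and Victoir [2, Theorem 10] says that it does, and that along dyadic subdivisions the convergence holds almost surely in $1/p$-Hölder norm, $2<p<3$.

Their proof lifts $(B^D,B)$ to a rough path over $\mathbb R^{2d}$ and shows that it converges to the lift of $(B,B)$. This property, which they call being a good sequence, is obtained from hypercontractivity and the Garsia–Rodemich–Rumsey inequality. It is then carried through rough integration and the Itô map. The same route is suggested in an exercise of [7, Chapter 5], and recent work such as [1, 4] relies on [2].

We do not lift $B^D$ at all. On each interval $[s,t]$ of $D$, let $f^D$ take the constant value

$$
\frac1{t-s}\Big(\int_s^t(B_u-B_s)\otimes dB^D_u-\int_s^t(B_u-B_s)\otimes\circ\,dB_u\Big).
$$

A Taylor expansion gives

$$
\hat y^D-y=\int_0^\cdot (DV\,V)(y_u)\,f^D_u\,du+o(1).
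$$

The values of $f^D$ are independent and centered, with a law that does not depend on $D$. So $f^D$ tends weakly to zero in $L^2[0,1]$, by the law of large numbers. Weak convergence can be tested against any function, adapted or not, and integration turns it into Hölder convergence. This is the whole proof. It needs no Hölder estimate on iterated integrals of $B^D$, no maximal inequality and no moment beyond the fourth.

Two of the ingredients have clear precedents. Testing a weakly convergent second-order quantity against an arbitrary continuous weight is the idea of Föllmer's pathwise Itô formula [6], where it is applied to quadratic variation. Comparing a first-order sum with the second-order expansion of a rough integral is also well established. Davie [5] does so for the Euler scheme. Perkowski and Prömel [16] and Das, Kwossek and Prömel [3] treat Riemann sums under a uniform $p/2$-variation bound on the discrete iterated integrals. Closest to us are Liu, Selk and Tindel [11], on the trapezoid rule, and Ohashi and Russo [15], on the symmetric integral by regularization. Both reduce their problem to weighted sums or integrals of areas, for large classes of Gaussian processes. The former then use discrete sewing and chaos estimates, and the latter assume Malliavin regularity of the weight. Our observation is that, for Brownian motion, weak convergence in $L^2[0,1]$ replaces such estimates and also yields the Hölder topology.

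Section 2 recalls what a rough path solution is. Section 3 contains the argument, first its deterministic half and then its probabilistic half. The theorem is deduced in Section 4.1. Section 4.2 is a complement, not needed for that theorem, in which we recover the good sequence property itself [2, Theorem 9].

**2. Rough paths.** For a path $x$ on $[0,1]$ we put $x_{s,t}=x_t-x_s$. For any function $A$ of two times, in particular for the increments of a path, we put

$$
\|A\|_\gamma=\sup_{0\le s<t\le1}\frac{|A_{s,t}|}{(t-s)^\gamma}.
$$

We write $A_I=A_{s,t}$ and $|I|=t-s$ when $I=[s,t]$. The intervals between consecutive points of a subdivision are its *cells*. The letter $C$ denotes constants that never depend on the subdivision or on the times considered.

2.1. *The rough path solution.* Let $1/3<\alpha<1/2$. The lift of a Lipschitz path $x$ is $S(x)=(x,\mathbb X)$, where $\mathbb X_{s,t}=\int_s^tx_{s,u}\otimes dx_u$. A *geometric $\alpha$-Hölder rough path* $\mathbf x=(x,\mathbb X)$ is a limit of such lifts, for $\|\cdot\|_\alpha$ on the first component and $\|\cdot\|_{2\alpha}$ on the second. It satisfies Chen's relation

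$$
\mathbb X_{s,t}=\mathbb X_{s,u}+\mathbb X_{u,t}+x_{s,u}\otimes x_{u,t},\qquad s\le u\le t.
$$

We take two standard facts from the literature. They are the ones needed to define the solution.

First, let $\mathbb B_{s,t}=\int_s^tB_{s,u}\otimes\circ\,dB_u$. Almost surely, $\mathbf B=(B,\mathbb B)$ is a geometric $\alpha$-Hölder rough path for every $\alpha\in(1/3,1/2)$, and $\|B\|_\alpha$ and $\|\mathbb B\|_{2\alpha}$ have moments of all orders [7, Chapter 3].

The second fact is Lyons' limit theorem [12], in its version with drift [10]; see also [8, Chapter 12]. For $0<\varepsilon<1$, a vector field is $\mathrm{Lip}(k+\varepsilon)$ if it and its first $k$ derivatives are bounded and the $k$th derivative is $\varepsilon$-Hölder.

THEOREM 1. *Let $V_0$ be $\mathrm{Lip}(1+\varepsilon)$, let $V_1,\dots,V_d$ be $\mathrm{Lip}(2+\varepsilon)$, and assume $1/\alpha<2+\varepsilon$. Let $x^k$ be Lipschitz paths with $S(x^k)\to\mathbf x$ in the $\alpha$-Hölder rough path topology, and let $y^k$ solve*

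$$
dy^k=V_0(y^k)\,dt+V(y^k)\,dx^k,\qquad y^k_0=y_0 .
$$

*Then $S(y^k)$ converges in the same topology. The limit $\mathbf y$ does not depend on the approximating sequence and is a continuous function of $\mathbf x$.*

We call $\mathbf y$, and also its first component $y$, the *rough path solution* driven by $\mathbf x$.

2.2. *The local expansion.* Define

$$
W(z)(a\otimes b)=\sum_{i,j}a^ib^j\,DV_j(z)V_i(z),
$$

and write $W(z)a$ for the linear map $b\mapsto W(z)(a\otimes b)$. The function $W$ is bounded and Lipschitz. Define remainders $R$ and $Q$ by

$$
V(y_t)=V(y_s)+W(y_s)x_{s,t}+R_{s,t}, \tag{2.1}
$$

$$
y_{s,t}=\int_s^tV_0(y_u)\,du+V(y_s)x_{s,t}+W(y_s)\mathbb X_{s,t}+Q_{s,t}. \tag{2.2}
$$

The following bounds are classical, and are essentially the definition of a solution in [5, 9]. For completeness we derive them from the definition above, by Davie's argument.

LEMMA 1. *In the setting of Theorem 1, $\|R\|_{2\alpha}$ and $\|Q\|_{3\alpha}$ are finite.*

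PROOF. It is enough to bound them for Lipschitz $x$, in terms of $\alpha$, the vector fields and an upper bound for $\|x\|_\alpha+\|\mathbb X\|_{2\alpha}+\|y\|_\alpha$. Such bounds are uniform along $(x^k,y^k)$ and pass to the limit.

Taylor's formula for $V$ and (2.2) give

$$
|R_{s,t}|\le C\big(|Q_{s,t}|+(t-s)^{2\alpha}\big), \tag{2.3}
$$

and Chen's relation gives

$$
Q_{s,t}=Q_{s,u}+Q_{u,t}+R_{s,u}x_{u,t}+\big(W(y_u)-W(y_s)\big)\mathbb X_{u,t}.
$$

Let $m(h)$ be the supremum of $|Q_{s,t}|/(t-s)^{3\alpha}$ over $0<t-s\le h$. It is finite, because $Q_{s,t}=O((t-s)^2)$ for Lipschitz $x$. Taking $u=(s+t)/2$, we get

$$
m(h)\le(2^{1-3\alpha}+Ch^\alpha)\,m(h)+C.
$$

Since $3\alpha>1$, this bounds $m(h)$ for a fixed small $h$. For $t-s>h$ we use $|Q_{s,t}|\le C$, which is clear from (2.2). The bound on $R$ now follows from (2.3). $\square$

**3. The area defect.**

3.1. *A deterministic criterion.* We remain in the setting of Theorem 1, and define $\hat y^D$ by (1.2) with $x$ in place of $B$.

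DEFINITION 1. The *area defect* of $\mathbf x$ along $D$ is the step function $f^D:[0,1]\to\mathbb R^d\otimes\mathbb R^d$ whose value on the cell $I=[s,t]$ is

$$
\eta_I=\frac1{|I|}\Big(\int_s^tx_{s,u}\otimes dx^D_u-\mathbb X_{s,t}\Big).
$$

THEOREM 2. *If $|D_n|\to0$ and $f^{D_n}\to0$ weakly in $L^2[0,1]$, then $\|\hat y^{D_n}-y\|_\beta\to0$ for every $\beta\in(0,\alpha)$.*

PROOF. Write

$$
\hat y^D-y=F^D+G^D,\qquad F^D_t=\int_0^tW(y_u)f^D_u\,du .
$$

We first show that $G^D$ is small. On a cell of length $h$ we have

$$
|\dot x^D|\le Ch^{\alpha-1},\qquad |f^D|\le Ch^{2\alpha-1}. \tag{3.1}
$$

Thus $\hat y^D$ and $F^D$ have derivatives bounded by $Ch^{\alpha-1}$ there. As $y$ is $\alpha$-Hölder, it follows that $|G^D_{s,t}|\le C(t-s)^\alpha$ whenever $s<t$ lie in one cell.

Over a whole cell $I=[s,t]$ we have $x^D_I=x_I$, so (2.1) and (2.2) give the identity

$$
G^D_I=\int_s^tR_{s,u}\,dx^D_u-Q_{s,t}-\int_s^t\big(W(y_u)-W(y_s)\big)f^D_u\,du .
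$$

By Lemma 1 and (3.1), each of the three terms is at most $C|I|^{3\alpha}$ in norm.

An arbitrary interval $[s,t]$ consists of whole cells and at most two pieces of cells. Hence

$$
|G^D_{s,t}|\le C|D|^{3\alpha-1}(t-s)+C\min(|D|,t-s)^\alpha,
$$

and so $\|G^D\|_\beta\le C(|D|^{3\alpha-1}+|D|^{\alpha-\beta})$, which tends to zero with $|D|$.

We turn to $F^{D_n}$. It tends to zero at each $t$, by weak convergence. A weakly convergent sequence is bounded, so the Cauchy–Schwarz inequality gives

$$
\|F^{D_n}\|_{1/2}\le\|W\|_\infty\|f^{D_n}\|_{L^2}\le C.
$$

By equicontinuity, $F^{D_n}\to0$ uniformly. The inequality $\|F\|_\beta\le\|F\|_{1/2}^{2\beta}(2\|F\|_\infty)^{1-2\beta}$ finishes the proof. $\square$

3.2. *The area defect of Brownian motion.* From now on $\mathbf x=\mathbf B$, and subdivisions are deterministic.

THEOREM 3. *If $\sum_n|D_n|<\infty$, then almost surely $f^{D_n}\to0$ weakly in $L^2[0,1]$.*

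PROOF. By independence of increments and Brownian scaling, the values $\eta_I$ of $f^D$ are independent copies of

$$
\eta=\Big(\int_0^1B_u\,du\Big)\otimes B_1-\mathbb B_{0,1}.
$$

This variable has a finite fourth moment. It is centered: the first term has mean $\int_0^1u\,du\cdot\mathrm{Id}=\frac12\mathrm{Id}$, and $\mathbb B_{0,1}$ is an Itô integral plus $\frac12\mathrm{Id}$. Put $c=\mathbb E|\eta|^2$. Since $\sum_I|I|=1$ and $\sum_I|I|^2\le|D|$, we have

$$
\mathbb E\Big|\int_0^tf^D_u\,du\Big|^2=c\sum_I|I\cap[0,t]|^2\le C|D|,
$$

$$
\mathbb E\Big(\int_0^1|f^D_u|^2\,du-c\Big)^2=\operatorname{Var}(|\eta|^2)\sum_I|I|^2\le C|D|.
$$

Both bounds are summable along $(D_n)$. So, almost surely, $(f^{D_n})$ is bounded in $L^2[0,1]$ and $\int_0^tf^{D_n}_u\,du\to0$ for all rational $t$. The indicators of the corresponding intervals $[0,t]$ span a dense subspace of $L^2[0,1]$, and weak convergence follows. $\square$

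**4. Anticipative stochastic calculus.**

4.1. *The rough path solution is a Stratonovich solution.* We can now prove the theorem of Coutin, Friz and Victoir.

THEOREM 4. *Let $2<p<3$. Let $y_0$ be a random point of $\mathbb R^e$, and let $V_0,\dots,V_d$ be random vector fields such that, almost surely, $V_0$ is $\mathrm{Lip}(1+\varepsilon)$ and $V_1,\dots,V_d$ are $\mathrm{Lip}(2+\varepsilon)$. No adaptedness or integrability is assumed. Let $y$ be the rough path solution driven by $\mathbf B$, and define $\hat y^D$ by (1.2).*

(i) *If $\sum_n|D_n|<\infty$, in particular for the dyadic subdivisions, then $\|\hat y^{D_n}-y\|_{1/p}\to0$ almost surely.*

(ii) *If $|D_n|\to0$, then $\|\hat y^{D_n}-y\|_{1/p}\to0$ in probability.*

(iii) *The process $V(y)$ is Stratonovich integrable, and $y$ solves (1.1).*

PROOF. Choose $\alpha$ with $\max\{1/p,1/(2+\varepsilon)\}<\alpha<1/2$. By Theorem 3, we may apply Theorem 2 with $\beta=1/p$ to almost every sample. This proves (i).

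If $|D_n|\to0$, every subsequence has a further subsequence with summable meshes, to which (i) applies. This proves (ii).

Since $\hat y^D_0=y_0$, part (ii) shows that, for each $t$,

$$
\int_0^tV(y_u)\,dB^{D_n}_u\longrightarrow y_t-y_0-\int_0^tV_0(y_u)\,du\qquad\text{in probability}.
$$

Subdivisions of $[0,t]$ are covered too, because they extend to $[0,1]$ without increasing the mesh. This proves (iii). $\square$

REMARK 1. The null set in Theorem 3 depends only on $\mathbf B$ and $(D_n)$. The convergence in (i) therefore holds simultaneously for all initial points and all vector fields of the stated regularity.

4.2. *Good rough path sequences.* The proof above bypasses the good sequence property. That property is of independent use, so we show that it also follows from the step function representation.

Let $(a,b)$ be one of the pairs $(B,B^D)$, $(B^D,B)$, $(B^D,B^D)$, and put

$$
X^{a,b}_{s,t}=\int_s^ta_{s,u}\otimes db_u-\mathbb B_{s,t}.
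$$

These are Riemann–Stieltjes integrals, and for the second pair the integral equals $\int_s^tdB^D_u\otimes B_{u,t}$. Together with $\mathbb B$, the three integrals define a lift $\mathbf Z^D$ of $(B^D,B)$. Let $\mathbf Z$ be the lift of $(B,B)$ whose four second-level blocks all equal $\mathbb B$. The $\beta$-Hölder distance between $\mathbf Z^D$ and $\mathbf Z$ is measured by

$$
\Delta_D=\|B^D-B\|_\beta+\sum_{(a,b)}\|X^{a,b}\|_{2\beta}.
$$

THEOREM 5. *For $1/3<\beta<\alpha<1/2$ and $1\le q<\infty$, we have $\|\Delta_D\|_{L^q(\mathbb P)}\le C|D|^{\alpha-\beta}$.*

PROOF. Put $K=\|B\|_\alpha+\|\mathbb B\|_{2\alpha}^{1/2}$. Cutting an interval at its first and last points in $D$ gives $\|B^D\|_\alpha\le3K$. Also $\|B^D-B\|_\infty\le K|D|^\alpha$. Together these give

$$
\|B^D-B\|_\beta\le4K|D|^{\alpha-\beta}. \tag{4.1}
$$

Fix $X=X^{a,b}$. If $s<t$ lie in one cell, then $B^D$ has length at most $K(t-s)^\alpha$ on $[s,t]$, and so

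$$
|X_{s,t}|\le CK^2(t-s)^{2\alpha}\le CK^2|D|^{\alpha-\beta}(t-s)^{2\beta}.
$$

By (4.1), this last bound also holds, for arbitrary $s\le u\le t$, for

$$
X_{s,t}-X_{s,u}-X_{u,t}=a_{s,u}\otimes b_{u,t}-B_{s,u}\otimes B_{u,t}. \tag{4.2}
$$

Since $K$ has all moments, the same cutting reduces the problem to $s,t\in D$.

On $D$, the right side of (4.2) vanishes. Hence $X_{s,t}=\int_s^tf_u\,du$ for $s,t\in D$, where $f$ equals $X_I/|I|$ on the cell $I$. As before, these values are independent, with a fixed law having all moments. They are centered, since

$$
\Big(\int_0^1B_u\,du\Big)\otimes B_1,\qquad B_1\otimes\int_0^1B_{u,1}\,du,\qquad \tfrac12B_1\otimes B_1
$$

all have mean $\frac12\mathrm{Id}$. Let $r=1/(1-2\alpha)>3$, assume without loss that $q\ge r$, and set

$$
M=\max_{s<t\text{ in }D}|X_{s,t}|,\qquad N=\|f\|_{L^r[0,1]}.
$$

Jensen's inequality gives $\mathbb EN^q\le\int_0^1\mathbb E|f_u|^q\,du=C$. The Burkholder–Davis–Gundy inequality for the martingale $(X_{0,t})_{t\in D}$, followed by Minkowski's inequality, gives

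$$
\|M\|_{L^q(\mathbb P)}^2\le C\sum_I\|X_I\|_{L^q(\mathbb P)}^2\le C|D|.
$$

For $s<t$ in $D$, Hölder's inequality gives $|X_{s,t}|\le N(t-s)^{2\alpha}$. With $\lambda=\beta/\alpha$, we conclude that

$$
|X_{s,t}|\le M^{1-\lambda}N^\lambda(t-s)^{2\beta},\qquad
\|M^{1-\lambda}N^\lambda\|_{L^q(\mathbb P)}\le C|D|^{(1-\lambda)/2}\le C|D|^{\alpha-\beta}.\qquad\square
$$

Taking $q\ge1/(\alpha-\beta)$ shows that $\Delta_{D_n}\to0$ almost surely when $\sum_n|D_n|<\infty$. For $\beta=1/p$, the homogeneous distance between $\mathbf Z^D$ and $\mathbf Z$ used in [2] is at most $C(\Delta_D+\sqrt{(1+K)\Delta_D})$. It therefore tends to zero in every $L^q$ as $|D|\to0$, and almost surely along dyadic subdivisions. This is [2, Theorem 9].

The doubling argument of [2, Section 3.2], which we repeat in the present setting, now adds the iterated integrals to Theorem 4.

COROLLARY 1. *Parts* (i) *and* (ii) *of Theorem 4 also hold for the convergence of $S(\hat y^{D_n})$ to $\mathbf y$ in the $1/p$-Hölder rough path topology.*

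PROOF. Choose $\beta$ with $\max\{1/p,1/(2+\varepsilon)\}<\beta<1/2$, and consider the system

$$
dv=V_0(w)\,dt+V(w)\,dz^1,\qquad dw=V_0(w)\,dt+V(w)\,dz^2,\qquad v_0=w_0=y_0 .
$$

Take Lipschitz paths $x^k$ with $S(x^k)\to\mathbf B$ in the $\beta$-Hölder rough path topology. Then $S(B^D,x^k)\to\mathbf Z^D$ and $S(x^k,x^k)\to\mathbf Z$. With the first driver, $v$ converges to $\hat y^D$ in Lipschitz norm as $k\to\infty$. With the second, $v=w=y^k$. So the $v$-component of the rough path solution is $S(\hat y^D)$ for the driver $\mathbf Z^D$, and $\mathbf y$ for the driver $\mathbf Z$. Theorem 5 and the continuity in Theorem 1 give almost sure convergence for summable meshes. Convergence in probability follows by passing to subsequences. $\square$
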